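\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\un}{\mathbf{1}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\Vec}{\operatorname{\bf Vec}}
\newcommand{\Rep}{\operatorname{\bf Rep}}
\newcommand{\Ver}{\operatorname{\bf Ver}}
\renewcommand{\phi}{\varphi}
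\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem*{Th}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Tensor categories with no common extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct symmetric tensor categories over $\C$, and over every algebraic extension of a finite field, which cannot be mapped to one and the same nonzero rigid abelian symmetric monoidal category. Their Deligne product is therefore not a tensor category, and their ordinary tensor product has no abelian envelope of any kind. The method also yields incompressible tensor categories of infinite length, notably in characteristic $0$.
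\end{abstract}
\maketitle

\section*{Introduction}

Over a perfect field, two symmetric tensor categories whose objects have finite length can always be placed inside a third one, their Deligne product \cite[\S 5]{del90}. Coulembier, Etingof, Ostrik and Pauwels \cite{ceop} investigate whether this product is always a tensor category. Their definitions allow objects of infinite length; they show that the product is an abelian envelope whenever it is a tensor category, and they report knowing no counterexample. For abelian categories with no monoidal structure, L\'opez Franco \cite{lf} showed that the product need not exist.

A failure of the universal property would leave room for substitutes. Among them are Coulembier's local abelian envelopes \cite{coul} and the universal category $T(\sC)$ of Barbieri-Viale and Kahn \cite{bvk}, which exists for any rigid additive $\sC$. Their usefulness here depends on a more basic question: \emph{given two tensor categories over the same field, is there any nonzero rigid abelian category to which both map?} We call such a category a common extension. We show that there may be none, even over $\C$ and even if all exact sequences in the two categories split.

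The obstruction is arithmetical. A model $M$ of Peano arithmetic has a category $\Vec(M,k)$ of vector spaces whose dimensions are elements of $M$. A functor out of this category may create new morphisms and subobjects, hence new ``subsets'' of the intervals of $M$. The main point is that all these subsets satisfy induction (Theorem \ref{t.ind}): a counterexample would have a categorical dimension equal to itself plus one. So, in a common extension of two such categories, the intervals of the two models can be compared, and the models are forced to agree on bounded statements. Rosser's theorem provides models which disagree.

The same principle applies to incompressible categories, those which cannot be mapped onto anything smaller. Coulembier, Etingof and Ostrik conjecture that an incompressible category with objects of finite length has moderate growth \cite[Conj. C]{ceo}; in characteristic $0$ this leaves only vector spaces and super vector spaces. We show that the conjecture becomes false if objects of infinite length are allowed. Our main results (Theorems \ref{t.main}, \ref{t.inc} and \ref{t.ultra}) may be stated together as follows.

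\begin{Th}
a) Let $k$ be algebraic over a finite field, or algebraically closed of infinite transcendence degree. There are $2^{\aleph_0}$ split tensor categories over $k$, no two of which have a common extension.\\
b) In the second case they can be chosen incompressible.\\
c) For $k=\C$, an explicit pair with no common extension is given by ultraproducts of the categories $\Vec_{\overline{\F}_p}$ over the primes $p\equiv 1\pmod 4$ and over the primes $p\equiv 3\pmod 4$.
\end{Th}

We also obtain tensor categories which map to no ultraproduct of categories of finite length (Proposition \ref{p.approx}), and a two-dimensional object in characteristic $0$ which acquires a nonzero vector in no tensor category (Proposition \ref{p.ver}).

All our examples have objects of infinite length. We do not decide the questions of \cite{ceop} for categories of finite length over imperfect fields, nor \cite[Conj. C]{ceo} as stated. We do not know whether a) holds for $k=\overline{\Q}$.

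\section{Notation and terminology}

By \emph{$\otimes$-category} we mean an essentially small additive symmetric monoidal category in which $\otimes$ is biadditive. By \emph{$\otimes$-functor} we mean an additive strong symmetric monoidal functor. We put $\Gamma(X)=\Hom(\un,X)$.

A \emph{tensor category over a field $k$} is a rigid abelian $\otimes$-category with $\End(\un)=k$, as in \cite{del90}. It is \emph{pretannakian} if its objects have finite length. A \emph{tensor functor} is an exact $k$-linear $\otimes$-functor. An abelian category is \emph{split} if all its short exact sequences split; additive functors from such a category to abelian categories are exact.

\begin{defn}
A \emph{common extension} of two tensor categories $\sA,\sB$ is a nonzero rigid abelian $\otimes$-category $\sD$ with $\otimes$-functors $\sA\to\sD\leftarrow\sB$. If there is none, $\sA$ and $\sB$ are \emph{incompatible}.
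\end{defn}

We do not ask that the functors be linear over a base field, nor that $\End_\sD(\un)$ be a field.

We use the following facts on a rigid abelian $\otimes$-category \cite[1.16--1.19]{dm} (see also \cite[\S 2]{bvk}). Its tensor product is exact, and each subobject of $\un$ is the image of a unique idempotent of $\End(\un)$. If $\End(\un)$ is a field, then $\un$ is simple, the tensor product of two nonzero objects is nonzero, and exact $\otimes$-functors to nonzero rigid abelian $\otimes$-categories are faithful.

\section{Reminders and complements on \'etale algebras}\label{s.et}

Let $\sD$ be a rigid abelian $\otimes$-category. That \'etale algebras behave like finite sets, with the categorical dimension as cardinality, is due to Harman and Snowden in the pretannakian case \cite{hs}; see also \cite{interp}. Supports in rigid abelian $\otimes$-categories are studied in \cite{kahn}. We give the proofs of what we need, since we make no finiteness assumption.

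A commutative algebra $A$ in $\sD$, with multiplication $m$, is \emph{\'etale} if there is $\delta\in\Gamma(A\otimes A)$ such that $m(\delta)=1$ and the two actions of $A$ on $A\otimes A$ agree on $\delta$. Then $\delta$ is a uniquely determined idempotent, and $m$ maps $\delta(A\otimes A)$ isomorphically onto $A$. \'Etale algebras are preserved by tensor products and by $\otimes$-functors. We write $\sD_A$ for the category of $A$-modules.

\begin{lemma}\label{l.supp} Let $A$ be \'etale.\\
a) $\sD_A$ is a rigid abelian $\otimes$-category, whose unit has endomorphism ring $\Gamma(A)$.\\
b) For $N\in\sD_A$, there is a unique idempotent $s(N)\in\Gamma(A)$ such that an idempotent $e$ kills $N$ if and only if $e\,s(N)=0$.\\
c) If $f:A\to A'$ is a homomorphism of \'etale algebras, then $A'\otimes_A-$ is exact and $s(A'\otimes_AN)=f(s(N))$. If $F$ is an exact $\otimes$-functor to a rigid abelian $\otimes$-category, then $s(FN)=F(s(N))$.
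\end{lemma}

\begin{proof}
a) The element $\delta$ gives an $A$-linear section of the action $A\otimes N\to N$. So $N$ is a direct summand of a dualisable module, hence is dualisable.

b) By a), the kernel of the coevaluation $A\to N\otimes_AN^\vee$ is the image of an idempotent. Let $s(N)$ be the complementary idempotent, and note that $e$ kills $N$ if and only if it kills the coevaluation.

c) By a), $\otimes_A$ is exact. Both functors preserve coevaluations and kernels.
\end{proof}

\begin{nota}
Let $N\in\sD_A$ and let $\kappa:Y\to N$ be a morphism of $\sD$. We put $z(\kappa)=1-s(N')$, where $N'$ is the image of the $A$-linear extension $A\otimes Y\to N$. This is the largest idempotent $e$ with $e\kappa=0$. By Lemma \ref{l.supp} c), $z$ commutes with base change and with exact $\otimes$-functors.
\end{nota}

We now pass to geometric language. A \emph{sort} $X$ is given by an \'etale algebra $\sO(X)$ which admits a homomorphism to $\un$. We put $\sO(X\times Y)=\sO(X)\otimes\sO(Y)$ and $\sO(\pt)=\un$. A \emph{map} $X\to Y$ is an algebra homomorphism $\sO(Y)\to\sO(X)$, and a \emph{point} of $X$ is a map $\pt\to X$. A \emph{subset} of $X$ is an idempotent of $\Gamma(\sO(X))$. The subsets form a Boolean algebra $B(X)$.

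Consider the many-sorted first order language with these sorts, with the maps as function symbols and the subsets as relation symbols. A formula with free variables in $X_1,\dots,X_r$ has a \emph{value} in $B(X_1\times\dots\times X_r)$. It is defined by interpreting equality by $\delta$, connectives by Boolean operations, substitution by pull-back, and the existential quantifier by
\[\exists_Y:B(X\times Y)\to B(X),\qquad \exists_Y e=s(e\,\sO(X\times Y)),\]
where the support is that of an $\sO(X)$-module. A formula is \emph{valid} if its value is $1$.

\begin{prop}\label{p.logic}
a) Any consequence of valid formulas in classical first order logic is valid.\\
b) A contradiction is valid only if $\sD=0$.\\
c) Exact $\otimes$-functors preserve the values of formulas.
\end{prop}

\begin{proof}
a) This is the soundness theorem for Boolean hyperdoctrines with equality \cite[\S 5]{pitts}. There are three conditions to check. First, $\exists_Y$ is left adjoint to pull-back: for $d\in B(X)$, we have $e\le d\otimes 1$ if and only if $1-d$ kills $e\,\sO(X\times Y)$, that is, $\exists_Ye\le d$. Second, $\exists_Y$ commutes with pull-back along any $X'\to X$, by Lemma \ref{l.supp} c). Third, equality is reflexive since $m(\delta)=1$, and equals may be substituted for equals since the two actions of $\sO(Y)$ agree on $\delta$.

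b) It means that $1=0$ in $\End(\un)$. c) follows from Lemma \ref{l.supp} c).
\end{proof}

From now on we argue with valid formulas as with true statements about sets. We view elements $f,g\in\Gamma(\sO(X))$ as scalar functions, and write ``$f(x)=g(x)$'' for the subset $z(f-g)$. This equation holds on a subset $e$ if and only if $ef=eg$, so such equations obey the rules of commutative rings. For a point $y$ of $Y$, we write $\epsilon_y\in B(Y)$ for the subset $\{y\}$. We have $\epsilon_y\sO(Y)\simeq\un$.

\begin{lemma}\label{l.count}
For $e\in B(X\times Y)$, let $\#e\in\Gamma(\sO(X))$ be the dimension of $e\,\sO(X\times Y)$ in $\sD_{\sO(X)}$. Then $\#$ is additive on disjoint subsets and invariant under automorphisms of $Y$. Moreover $\#(d\otimes\epsilon_y)=d$ for $d\in B(X)$ and any point $y$ of $Y$.
\end{lemma}

\begin{proof}
Dimension is additive on direct sums and invariant under isomorphisms. In the last assertion, the module is $d\,\sO(X)$.
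\end{proof}

\section{Vector spaces over a model of arithmetic}

Let $M$ be a model of Peano arithmetic $\PA$; see \cite{kaye} for coding in such models. Definability is always meant with parameters. For $n\in M$, put $[n]=\{i\in M\mid i\le n\}$.

Let $K$ be a field definable in $M$. The category $\Vec(M,K)$ has objects $K^n$ for $n\in M$, and its morphisms are the matrices coded in $M$. The tensor product is the Kronecker product. Gaussian elimination is provable in $\PA$, so $\Vec(M,K)$ is a split tensor category over $K$.

Finite extensions of a definable field are definable. We call \emph{$M$-field} any algebraic extension $K$ of a definable field $K_0$, and then define $\Vec(M,K)$ as the union of the $\Vec(M,K')$ for $K_0\subseteq K'\subseteq K$ with $K'/K_0$ finite. It is again a split tensor category over $K$. A definable function with values in $K$ means one with values in some such $K'$.

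\begin{lemma}\label{l.field}
a) An algebraic extension of $\F_p$ is an $M$-field for any $M$.\\
b) Let $k$ be algebraically closed of infinite transcendence degree $\kappa$ over its prime field, and let $M$ be nonstandard of cardinality $\kappa$. Then $k$ is isomorphic to an $M$-field which admits a definable injection $M\to k$.
\end{lemma}

\begin{proof}
a) is clear. For b), let $K_0$ be the field $\Q$ or $\F_p(t)$ as computed in $M$, according to the characteristic of $k$; put $t=2$ in the first case. The map $i\mapsto t^i$ is injective and $|K_0|=\kappa$. If $c\in M$ is nonstandard, the elements $t^c,t^{c^2},\dots$ are algebraically independent, because the exponents of two distinct monomials in them differ by a nonstandard amount. Hence $K_0$ has transcendence degree $\kappa$, whether or not $\kappa$ is countable, and $\overline{K}_0\simeq k$.
\end{proof}

\begin{ex}\label{ex.ultra}
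Let $\sU$ be a nonprincipal ultrafilter on the set of primes, and let $M=\N^{\sU}$ be the ultrapower. The sequence of all primes defines an element $p_\sU\in M$. The field $K=\prod_\sU\overline{\F}_p$ is definable in $M$ from $p_\sU$, and is isomorphic to $\C$. The category $\Vec(M,K)$ is the ultraproduct $\prod_\sU\Vec_{\overline{\F}_p}$. The use of such ultraproducts goes back to Deligne; see \cite{harman}.
\end{ex}

The algebra of coded functions $[n]\to K$ is \'etale in $\Vec(M,K)$, so $[n]$ is a sort. Definable maps and subsets of products of intervals are maps and subsets in the sense of Section \ref{s.et}, and $\exists$ is the usual projection. So a sentence built from them and from definable scalar functions is valid if and only if it is true in $M$. Since $\Vec(M,K)$ is split, Proposition \ref{p.logic} c) gives:

\begin{lemma}[Transfer]\label{l.transfer}
Any such sentence which is true in $M$ remains valid after applying a $\otimes$-functor from $\Vec(M,K)$ to a rigid abelian $\otimes$-category.\qed
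\end{lemma}

\section{The induction principle}

Fix a rigid abelian $\otimes$-category $\sD$, a $\otimes$-functor $F:\Vec(M,K)\to\sD$ and $n\in M$. Let $I$ be the sort of $\sD$ which is the image of $[n]$. Let $\sigma:I\to I$ be the cyclic permutation sending $i$ to $i+1$ for $i<n$, and $n$ to $0$. Let $\tau$ be the automorphism of $\sO(I)$ given by pull-back along $\sigma^{-1}$.

\begin{thm}\label{t.ind}
For any sort $X$ of $\sD$ and any $S\in B(X\times I)$, the following formula is valid:
\[\Big(S(x,0)\wedge\forall i<n\ \big(S(x,i)\to S(x,i+1)\big)\Big)\to\forall i\ S(x,i).\]
\end{thm}

\begin{proof}
Let $d\in B(X)$ be the subset where the hypothesis holds and the conclusion fails. Define $E\in B(X\times I)$ by
\[E(x,i)\iff d(x)\wedge\forall j\le i\ S(x,j).\]
By transfer, $I$ is totally ordered with minimum $0$ and maximum $n$, and $i+1$ is the successor of $i$ for $i<n$. It follows that $E(x,0)\leftrightarrow d(x)$, that $E(x,n)$ is false, and that $E(x,i+1)\leftrightarrow E(x,i)$ for $i<n$. In other words
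\[(1\times\sigma)^*E=E+d\otimes\epsilon_n,\]
the two terms on the right being disjoint. Lemma \ref{l.count} gives $\#E=\#E+d$. Hence $d=0$.
\end{proof}

So induction on $I$ may be applied to every formula of $\sD$, whether or not it comes from $M$. As usual, this implies the least number principle. Using the reflection $i\mapsto n-i$, it also implies descending induction.

\begin{rk}
The argument combines two ideas from logic: an Euler characteristic forbids a definable bijection between a set and the same set with one point removed \cite{ks}, and pigeonhole principles of this kind imply induction. What makes it work here is that $\sD$ supplies both the quantifiers and the Euler characteristic, for all subsets at once.
\end{rk}

\begin{lemma}\label{l.nil}
Let $N$ be an $\sO(I)$-module and $\phi\in\End_\sD(N)$. Suppose that $\epsilon_0\phi=0$ and that $\phi e=\tau(e)\phi$ for all $e\in B(I)$. Then $1-\phi$ is invertible.
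\end{lemma}

\begin{proof}
Let $\kappa:Y\to N$ be the kernel of $1-\phi$, and let $e=z(\kappa)$. From $\kappa=\phi\kappa$ we get $\epsilon_0\kappa=0$ and $\tau(e)\kappa=\phi e\kappa=0$. Thus $\epsilon_0\le e$ and $\tau(e)\le e$: the subset $e$ contains $0$ and is closed under successor. By Theorem \ref{t.ind}, $e=1$, so $\kappa=0$.

We also have $\phi\epsilon_n=\epsilon_0\phi=0$. Hence the transpose of $\phi$ satisfies the hypotheses on $N^\vee$, if we twist the module structure by the reflection $i\mapsto n-i$. So the cokernel of $1-\phi$ vanishes too.
\end{proof}

Let $L$ be the relational language $(\le,\Add,\Mult)$, where $\Add$ and $\Mult$ stand for the graphs of addition and multiplication. Each interval is an $L$-structure. For an $L$-sentence $\theta$, write $\theta[x]$ for the formula obtained by bounding all its quantifiers by $x$. It says that $\theta$ holds in $[x]$.

\begin{thm}\label{t.comp}
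Let $F':\Vec(M',K')\to\sD$ be a second $\otimes$-functor, let $n'\in M'$, and let $I'$ be the image of $[n']$. There is $\Delta\in B(I\times I')$ for which the following are valid.\\
a) $\Delta(0,j)\leftrightarrow j=0$ and $\Delta(i,0)\leftrightarrow i=0$. For $i<n$ and $j<n'$, $\Delta(i+1,j+1)\leftrightarrow\Delta(i,j)$.\\
b) Either $\exists j\ \Delta(n,j)$ or $\exists i\ \Delta(i,n')$.\\
c) $\Delta(i,j)\to(\theta[i]\leftrightarrow\theta[j])$, for each $L$-sentence $\theta$.
\end{thm}

\begin{proof}
a) Let $a=(1-\epsilon_0)\tau$ be the shift of $\sO(I)$, and let $a'$ be that of $\sO(I')$. Lemma \ref{l.nil} applies to $a\otimes a'$ acting on the $\sO(I)$-module $\sO(I\times I')$. So there is $u\in\Gamma(\sO(I\times I'))$ with
\[u=\epsilon_0\otimes\epsilon_0+(a\otimes a')u.\]
On the subset where $i=0$ or $j=0$, the function $u$ is the characteristic function of $(0,0)$. On the complement, $u(i,j)=u(i-1,j-1)$. We take $\Delta=1-z(u)$.

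b) By a), $\Delta(i,j)$ implies either $i=0$ and $j=0$, or else $i\ne0$, $j\ne0$ and $\Delta(i-1,j-1)$. Induction on $i$ then shows that the domain of $\Delta$ contains with $i$ all smaller elements, and that
\[\forall j,i_1,j_1\quad \Delta(i,j)\wedge\Delta(i_1,j_1)\wedge i\le i_1\to j\le j_1.\]
The same holds with $I$ and $I'$ exchanged. So $\Delta$ is the graph of an order isomorphism between initial segments of $I$ and $I'$. If $n$ is not in the domain, then by induction there is $i<n$ in the domain such that $i+1$ is not. By a), the image of $i$ must be $n'$.

c) The following hold in $I$ and in $I'$ by transfer, for $y$ less than the maximum:
\begin{equation}\label{eq.rec}
\begin{aligned}
\Add(x,0,w)&\leftrightarrow x=w,\\
\Add(x,y+1,w)&\leftrightarrow w\ne0\wedge\Add(x,y,w-1),\\
\Mult(x,0,w)&\leftrightarrow w=0,\\
\Mult(x,y+1,w)&\leftrightarrow\exists v\le w\ \big(\Mult(x,y,v)\wedge\Add(v,x,w)\big).
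\end{aligned}
\end{equation}
Induction on $y$, with all other variables universally quantified, shows first that $\Delta$ preserves and reflects $\Add$, then that it preserves and reflects $\Mult$. Thus, if $\Delta(i,j)$, it restricts to an isomorphism of $L$-structures from $\{x\le i\}$ onto $\{x\le j\}$.
\end{proof}

\section{Main theorem}

For $L$-sentences $\theta,\theta'$, consider the $\Sigma_1$ sentence
\[R(\theta,\theta'):\qquad\exists x\ \big(\theta[x]\wedge\forall y\le x\ \neg\theta'[y]\big).\]
Clearly $\PA$ proves that $R(\theta,\theta')$ and $R(\theta',\theta)$ are not both true.

\begin{prop}\label{p.incomp}
If $M\models R(\theta,\theta')$ and $M'\models R(\theta',\theta)$, then $\Vec(M,K)$ and $\Vec(M',K')$ are incompatible, for any $M$-field $K$ and any $M'$-field $K'$.
\end{prop}

\begin{proof}
Suppose that both map to $\sD$. Choose witnesses $n\in M$ and $n'\in M'$ for the two sentences. By transfer, the following are valid in $\sD$, with $i$ ranging over $I$ and $j$ over $I'$:
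\[\theta[n],\qquad\forall i\ \neg\theta'[i],\qquad\theta'[n'],\qquad\forall j\ \neg\theta[j].\]
Apply Theorem \ref{t.comp}. If $\Delta(n,j)$, then $\theta[j]$; if $\Delta(i,n')$, then $\theta'[i]$. Both cases are contradictory, so $\sD=0$.
\end{proof}

The next lemma is a classical form of Rosser's theorem \cite{rosser}. It is the usual reason why models of $\PA$ cannot always be embedded into a common model.

\begin{lemma}\label{l.rosser}
Let $\Theta$ be a consistent recursively enumerable extension of $\PA$. There are $L$-sentences $\theta,\theta'$ such that $\Theta+R(\theta,\theta')$ and $\Theta+R(\theta',\theta)$ are both consistent, and such that $\theta[x]$ and $\theta'[x]$ are false for all $x\in\N$.
\end{lemma}

\begin{proof}
Let $E,E'\subset\N$ be disjoint recursively enumerable sets which no recursive set separates. They are Diophantine \cite{mat}. So there is a computable sequence of $L$-sentences $\theta_m$ such that $m\in E$ if and only if $\theta_m[x]$ for some $x\in\N$: the sentence $\theta_m$ says that the equation for $E$ has a solution with parameter $m$, all intermediate values lying in the domain. Choose $\theta'_m$ likewise for $E'$, and put $R_m=R(\theta_m,\theta'_m)$, $R'_m=R(\theta'_m,\theta_m)$.

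If $m\in E$, then $R_m$ is a true $\Sigma_1$ sentence. So $\Theta$ proves $R_m$, refutes $R'_m$ and does not refute $R_m$. The situation is symmetric for $m\in E'$. Suppose that $\Theta$ refutes $R_m$ or $R'_m$ for every $m$, and search for such a refutation. The set of $m$ for which the first one found refutes $R'_m$ is recursive, contains $E$ and misses $E'$, which is impossible. So for some $m$ neither is refuted. This $m$ lies outside $E\cup E'$.
\end{proof}

\begin{thm}\label{t.main}
Let $k$ be algebraic over a finite field, or algebraically closed of infinite transcendence degree. There are $2^{\aleph_0}$ pairwise incompatible split tensor categories over $k$, of the form $\Vec(M,k)$.
\end{thm}

\begin{proof}
Starting from $\PA$ and applying Lemma \ref{l.rosser} repeatedly, we get a binary tree of consistent theories. The two successors of each node are obtained by adding $R(\theta,\theta')$ and $R(\theta',\theta)$ for a suitable pair $\theta,\theta'$. The union along each branch is consistent. Choose a nonstandard model $M$ of it, of cardinality the transcendence degree of $k$ in the second case. By Lemma \ref{l.field}, $k$ is an $M$-field. Distinct branches give incompatible categories by Proposition \ref{p.incomp}.
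\end{proof}

\begin{rk}
Any field $k$ embeds into an algebraically closed field of infinite transcendence degree. So there are incompatible $k$-linear examples for every $k$, if $\End(\un)$ is allowed to be an extension of $k$.
\end{rk}

In characteristic $0$, one can do without incompleteness.

\begin{thm}\label{t.ultra}
Let $\sU,\sU'$ be nonprincipal ultrafilters on the set of primes. If $\prod_\sU\Vec_{\overline{\F}_p}$ and $\prod_{\sU'}\Vec_{\overline{\F}_p}$ have a common extension, then $p_\sU$ and $p_{\sU'}$ have the same residue modulo every integer $m\ge1$.
\end{thm}

\begin{proof}
Apply Theorem \ref{t.comp} with $n=p_\sU$ and $n'=p_{\sU'}$ (Example \ref{ex.ultra}). Let $d$ and $d'$ be the scalar functions $i\mapsto i\cdot1$ on $I$ and $I'$. By induction on $i$ and Theorem \ref{t.comp} a), $\Delta(i,j)$ implies that $d(i)=d'(j)$ and that $i$ and $j$ have the same residue modulo $m$. By transfer, $d$ vanishes exactly at $0$ and $n$, and $d'$ exactly at $0$ and $n'$.

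If $\Delta(n,j)$, then $j\ne0$ and $d'(j)=d(n)=0$, so $j=n'$. Similarly $\Delta(i,n')$ forces $i=n$. Hence $\Delta(n,n')$ is valid. If the residues of $n$ and $n'$ differed, a contradiction would be valid.
\end{proof}

Taking $m=4$ gives part c) of the theorem of the introduction.

\section{Comparisons}

\subsection{Deligne's product and abelian envelopes}
For tensor categories $\sA,\sB$ over $k$, let $\sA\otimes_k\sB$ be their ordinary tensor product. Its objects are finite direct sums of pairs of objects, and its Hom groups are obtained by tensoring those of $\sA$ and $\sB$ over $k$. It is a rigid $\otimes$-category with $\End(\un)=k$. Recall that every rigid $\otimes$-category $\sC$ has a universal $\otimes$-functor to a rigid abelian $\otimes$-category $T(\sC)$ \cite[Th. 5.1]{bvk}.

\begin{cor}
Let $\sA,\sB$ be two of the categories of Theorem \ref{t.main}. Then $T(\sA\otimes_k\sB)=0$. In particular, $\sA\otimes_k\sB$ has no abelian envelope and no local abelian envelope in the symmetric sense, $\sA$ and $\sB$ have no coproduct among tensor categories, and they have no Deligne product which is a tensor category.
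\end{cor}

\begin{proof}
If $T(\sA\otimes_k\sB)$ were nonzero, or if any of the other categories existed, it would be a common extension.
\end{proof}

The standard example of a category with $T(\sC)=0$ is Deligne's, in which a nilpotent endomorphism has nonzero trace (\cite[5.8]{del07}, \cite[\S 5]{bvk}). Here $\sC$ is the tensor product of two categories which are already abelian and split.

\subsection{Ultraproducts}
Subcategories of ultraproducts of pretannakian categories are a common source of tensor categories of infinite length. The categories of Theorem \ref{t.main} do not arise in this way.

\begin{prop}\label{p.approx}
Let $\theta,\theta'$ be as in Lemma \ref{l.rosser} and let $M\models R(\theta,\theta')$. There is no $\otimes$-functor from $\Vec(M,K)$ to an ultraproduct of pretannakian categories $\sC_\lambda$, over any fields.
\end{prop}

\begin{proof}
Suppose that there is one, and choose $n\in M$ with $\theta[n]$. The following finitely many sentences on $I$ are valid in the ultraproduct: $\le$ is a total order with minimum $0$ and maximum $n$; the bijection $\sigma$ is the successor function below $n$; the equivalences \eqref{eq.rec}; and $\theta$. Kernels, hence supports, are computed componentwise. So these sentences are valid for a sort $I_\lambda$ in some $\sC_\lambda$.

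In $\sC_\lambda$ we have $B(\pt)=\{0,1\}$. The points $0,\sigma(0),\sigma^2(0),\dots$ are distinct until $n$ is reached, and distinct points give orthogonal nonzero idempotents of $\sO(I_\lambda)$. As this object has finite length, $\sigma^r(0)=n$ for a least $r\in\N$. The sentences other than $\theta$ then imply that $I_\lambda$ is the standard $L$-structure $[r]$. So $\theta[r]$ is true in $\N$, contrary to Lemma \ref{l.rosser}.
\end{proof}

\subsection{The work of Coulembier, Etingof and Ostrik}
It is proved in \cite[Th. D]{ceo} that tensor categories over an algebraically closed field of characteristic $0$ do not form a filtered category. In a filtered category, any two objects map to a third one, and parallel arrows can be made equal. Theorem \ref{t.main} shows that the first condition fails, and it applies in positive characteristic as well. We now show that the second fails for functors out of $\Rep SL_2$.

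Let $\Ver_p$ be the semisimplification of the category of tilting $SL_2$-modules over $\overline{\F}_p$ \cite{ostrik}. For $\sU$ as in Example \ref{ex.ultra}, $\sC=\prod_\sU\Ver_p$ is a split tensor category over $\C$. The standard representations define an object $V\in\sC$, which is the image of the standard representation under a tensor functor $\Rep SL_2\to\sC$.

\begin{prop}\label{p.ver}
For any $\otimes$-functor $F$ from $\sC$ to a tensor category, $\Gamma(FV)=0$. In particular, $FV$ is never isomorphic to $\un^2$.
\end{prop}

\begin{proof}
In $\Ver_p$ we have $\Sym^{p-1}V=0$. So the symmetric algebras define an algebra $S\in\sC$ graded by $[n]$, where $n=p_\sU-1$, with zero component in degree $n$. Thus $FS$ is an $\sO(I)$-module killed by $\epsilon_n$. Let $\partial:FS\to FV\otimes FS$ be the universal derivation. Its composite with multiplication is the action of the function $d(i)=i\cdot1$. Since $\partial$ lowers degrees by one, $\partial\tau(e)=(1\otimes e)\partial$ for $e\in B(I)$.

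Let $v\in\Gamma(FV)$ be nonzero, hence a monomorphism. Multiplication by $v$ satisfies the hypotheses of Lemma \ref{l.nil}, so $1-v$ has an inverse $u$ in the nonzero ring $\Gamma(FS)$. We have $\partial u=v\otimes u^2$, hence $d\cdot u=vu^2=u^2-u$, and therefore
\[\partial u=v\otimes(1+d)u.\]

Let $e=z(u)$, which contains $n$, and let $e'=(1-\epsilon_n)\tau^{-1}(e)$. Then $\tau(e')u=0$; applying $\partial$ gives $e'(1+d)u=0$. The function $1+d$ is invertible on $1-\epsilon_n$, so $e'u=0$. This says that $e(i+1)\to e(i)$ for $i<n$. By descending induction $e=1$, that is $u=0$, which is absurd.
\end{proof}

\section{Application to incompressible categories}

In this section $k$ is algebraically closed of infinite transcendence degree, $M$ is as in Lemma \ref{l.field} b), and all tensor categories and functors are over $k$.

A tensor functor is \emph{surjective} if each object of its target is a subquotient of an object in its image. Every tensor functor is a surjective one followed by the inclusion of a full subcategory closed under subquotients. We call a tensor category \emph{incompressible} if every surjective tensor functor out of it is an equivalence. This is the definition of \cite{ceo}, with the finite length condition removed from both source and target.

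\subsection{Points and subobjects}
Let $F:\Vec(M,k)\to\sD$ be a tensor functor. Each $m\in[n]$ defines a point of $I$. The next lemma shows that $\sD$ has no others.

\begin{lemma}\label{l.points}
a) If $e\in B(I)$ is nonzero, there is $m\in[n]$ such that $\epsilon_m\le e$ and $\epsilon_{m'}e=0$ for all $m'<m$.\\
b) A morphism $\kappa:Y\to\sO(I)$ is zero if $\epsilon_m\kappa=0$ for all $m\in[n]$. A morphism $\lambda:\sO(I)\to Y$ is zero if $\lambda\epsilon_m=0$ for all $m\in[n]$.
\end{lemma}

\begin{proof}
a) As $B(\pt)=\{0,1\}$, the sentence $\exists i\ e(i)$ is valid. Let $e_1$ be the subset defined by ``$i$ is the least element of $e$''. By the least number principle $e_1\ne0$, and by uniqueness $e_1\otimes e_1\le\delta$. So the multiplication of $A_1=e_1\sO(I)$ is an isomorphism. Then the cokernel of $\un\to A_1$ is killed by $A_1\otimes-$, and $A_1\simeq\un$.

Let $x:[n]\to k$ be a definable injection. We have just seen that $xe_1=ce_1$ for some $c\in\End_\sD(\un)=k$. Since $F$ is $k$-linear, $x-c$ comes from $\Vec(M,k)$. It is not invertible, so it vanishes at some $m\in[n]$, and it is invertible on $1-\epsilon_m$. Hence $e_1\le\epsilon_m$, and $e_1=\epsilon_m$ because $\un$ is simple.

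b) Apply a) to $1-z(\kappa)$. The second assertion follows by duality.
\end{proof}

\begin{prop}\label{p.bound}
a) For $X,Y\in\Vec(M,k)$, the set $\Hom(FX,FY)$ has cardinality at most $2^{|k|}$.\\
b) Every subobject of $FX$ is a direct summand, and is isomorphic to $FY$ for some $Y$.\\
c) If $F$ is surjective, it is essentially surjective and $\sD$ is split.
\end{prop}

\begin{proof}
a) By rigidity it is enough to bound $\Gamma(\sO(I))$. By Lemma \ref{l.points} b), it embeds into the set of all maps $[n]\to k$.

b) We may assume $FX=\sO(I)$. Let $Z$ be a subobject. Code the definable subsets of $[n]$ by their binary expansions, which are the elements of $[2^{n+1}-1]$. Let $P$ be the corresponding sort of $\sD$, and let $\mu\in B(P\times I)$ be the membership relation. Consider the $\sO(P)$-linear morphism
\[\pi:\sO(P)\otimes Z\hookrightarrow\sO(P\times I)\xrightarrow{\ \mu\ }\sO(P\times I),\]
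and put $e=1-s(\Ker\pi)\in B(P)$. By Lemma \ref{l.supp} c), $e$ contains the code of $S\subseteq[n]$ if and only if the projection $Z\to F(k^S)$ is a monomorphism. This holds for $S=[n]$, so $e\ne0$. Lemma \ref{l.points} a) gives an $S$ with least code for which it holds.

Let $Z'\subseteq F(k^S)$ be the image of $Z$. For $m\in S$, the set $S\setminus\{m\}$ has a smaller code. So $Z'$ meets the simple object $\epsilon_mF(k^S)$ nontrivially, and therefore contains it. By Lemma \ref{l.points} b), the quotient map $F(k^S)\to F(k^S)/Z'$ is zero. Thus the projection $Z\to F(k^S)$ is an isomorphism, which also provides a retraction of $\sO(I)$ onto $Z$.

c) follows from b).
\end{proof}

\subsection{Existence of incompressible categories}

\begin{thm}\label{t.inc}
There is a surjective tensor functor from $\Vec(M,k)$ to an incompressible tensor category. The latter is split and has objects of infinite length. In particular, there are $2^{\aleph_0}$ pairwise incompatible incompressible tensor categories over $k$.
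\end{thm}

\begin{proof}
Suppose that no such functor exists, and let $\nu$ be the successor cardinal of $2^{|k|}$. We construct a chain of tensor categories $\sD_\alpha$, for $\alpha\le\nu$, all with the same objects as $\sD_0=\Vec(M,k)$, the transition functors being the identity on objects.

Given $\sD_\alpha$, our assumption provides a surjective tensor functor $\sD_\alpha\to\sD_{\alpha+1}$ which is not an equivalence. By Proposition \ref{p.bound} c), the composite $\sD_0\to\sD_{\alpha+1}$ is essentially surjective. So we may replace $\sD_{\alpha+1}$ by an equivalent category having the objects of $\sD_0$, with their tensor product. The functor $\sD_\alpha\to\sD_{\alpha+1}$ is faithful, hence it is not full. At a limit ordinal we take the union, which is a tensor category over $k$ since the transition functors are exact.

Each successor step adds a morphism, so $\sD_\nu$ has at least $\nu$ morphisms. It has at most $2^{|k|}$ by Proposition \ref{p.bound} a), a contradiction.

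The incompressible category obtained is split by Proposition \ref{p.bound} c). For nonstandard $n$, the object $\sO(I)$ has infinitely many orthogonal nonzero idempotents, so its length is infinite. The last assertion follows by applying this to the categories of Theorem \ref{t.main}.
\end{proof}

It is shown in \cite{ceo} that Deligne's category $\Rep S_t$ has no tensor functor to a pretannakian incompressible category. This changes once infinite length is allowed.

\begin{cor}
For transcendental $t\in\C$, the category $\Rep S_t$ has a tensor functor to an incompressible tensor category over $\C$.
\end{cor}

\begin{proof}
Take $|M|=2^{\aleph_0}$. In the field $\overline{K}_0$ of Lemma \ref{l.field}, a nonstandard $c\in M$ is transcendental. Choose the isomorphism $\overline{K}_0\simeq\C$ so that $c$ corresponds to $t$. The \'etale algebra $\C^c$ then has dimension $t$, and defines a $\C$-linear $\otimes$-functor $\Rep S_t\to\Vec(M,\C)$ \cite[8.3]{del07}. It is exact since $\Rep S_t$ is semisimple. Now apply Theorem \ref{t.inc}.
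\end{proof}

\end{document}
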